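\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{con}{Construction}
\newtheorem{claim}{Claim}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\cov}{\operatorname{cov}}

\title{The structure of large $t$-intersecting families in the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of $r$-subsets of an $n$-set is \emph{$t$-intersecting} if any two members share at least $t$ elements. For $t=1$ and large $n$, Kostochka and Mubayi listed all such families whose size exceeds a certain sharp threshold. We prove the corresponding theorem, with the exact threshold, for all $t\ge1$ and $r\ge t+3$ in the whole range $n>(t+1)(r-t+1)$, apart from finitely many triples $(n,r,t)$. For $t\ge2$, earlier classifications needed $n$ to be at least quadratic in $r$. We also treat the lower levels of the hierarchy and answer a question of Wen and Lv on the Han--Kohayakawa theorem for $t$-intersecting families.
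\end{abstract}

\section{Introduction}

An \emph{$r$-graph} $H$ is a family of $r$-subsets, called edges, of $[n]$. It is \emph{$t$-intersecting} if $|e\cap e'|\ge t$ for all $e,e'\in H$, and \emph{trivial} if some $t$-set lies in every edge. We write $A+x$ and $A-x$ for adding and removing an element, and $H-x$ for the set of edges that miss $x$.

\begin{con}
The \emph{Frankl family} $F_i$ consists of the $r$-sets with at least $t+i$ vertices in $[t+2i]$. In particular, $F_0$ is a full star with center $[t]$.
\end{con}

By theorems of Erd\H os, Ko and Rado~\cite{EKR}, Frankl~\cite{F1} and Wilson~\cite{W}, the star $F_0$ is the unique largest $t$-intersecting $r$-graph when
\begin{equation}\label{range}
n>(t+1)(r-t+1).
\end{equation}
This range is optimal, since $F_1$ ties with $F_0$ at $n=(t+1)(r-t+1)$. Throughout the paper we put
$$\ell=r-t\ge2,\qquad N=n-t,$$
and we assume \eqref{range}, which reads $N\ge(t+1)\ell+2$.

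\begin{con}
Let $X$ be a $t$-set and $W=[n]\setminus X$. For a family $\B$ of $(\ell+1)$-subsets of $W$, let $\cov(\B)$ be the family of $\ell$-subsets of $W$ that meet every member of $\B$. If $\B$ is $2$-intersecting, then the sets
$$X\cup A\quad(A\in\cov(\B))\qquad\text{and}\qquad (X-x)\cup B\quad(x\in X,\ B\in\B)$$
form a $t$-intersecting $r$-graph with $|\cov(\B)|+t|\B|$ edges. We call it

$\bullet$ $HM_j$, if $\B$ consists of $j$ sets that contain a fixed $\ell$-set;

$\bullet$ $K_q$, if $\B$ consists of two sets with exactly $q$ common elements, $2\le q\le\ell$;

$\bullet$ $L_u$, if $\B$ consists of all sets that contain a fixed $u$-set, $2\le u\le\ell+1$.
\end{con}

Note that $L_2\cong F_1$, that $K_\ell=HM_2$, and that $HM_j\subseteq HM_{N-\ell}$ for $j>\ell$. The largest nontrivial $t$-intersecting $r$-graph is $HM_1$ or $F_1$. This is due to Hilton and Milner~\cite{HM} for $t=1$, to Frankl~\cite{F2} for large $n$, and to Ahlswede and Khachatrian~\cite{AK96} under \eqref{range}. For $t=1$, Han and Kohayakawa~\cite{HK} showed that the next family is $K_\ell$. They asked what comes after it, and what happens for $t>1$. The first question was answered for large $n$ as follows.

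\begin{theorem}[Kostochka--Mubayi~\cite{KM}]\label{km}
Let $t=1$, $r\ge4$ and $n>n_0(r)$. If $H$ is intersecting and $|H|>|K_{\ell-1}|$, then $H$ lies in a copy of $F_0$, of $HM_j$ for some $j\in\{1,\dots,\ell,N-\ell\}$, or, when $r=4$, of $F_1$.
\end{theorem}

A \emph{$q$-core} of $H$ is a pair $(X,Q)$ of disjoint sets with $|X|=t$ and $|Q|=q$ such that every edge either contains $X$, or contains $Q$ and $t-1$ vertices of $X$. For a $t$-intersecting $H$, having an $\ell$-core means lying in a copy of $F_0$ or of some $HM_j$. Having an $(\ell+1)$-core means lying in a copy of $F_0$ or $HM_1$. Kupavskii extended Theorem~\ref{km} to all $n>2r\ge10$ and to smaller cores; see also Huang and Peng~\cite{HP}.

\begin{theorem}[Kupavskii~\cite{Ku}]\label{ku}
Let $t=1$, $n>2r$ and $3\le q\le\ell$. If $H$ is intersecting and $|H|>|K_q|$, then $H$ has a $(q+1)$-core.
\end{theorem}

So the case $t=1$ is well understood. For $t\ge2$, classifications of this kind have been known only far above \eqref{range}. Cao, Lv and Wang~\cite{CLW} obtained one for $n\ge t+\max\{\binom{t+2}2,\frac{\ell+2}2\}(\ell+1)^2$. The most recent result is the following; see~\cite{WL} also for related work of Frankl.

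\begin{theorem}[Wen--Lv~\cite{WL}]
Let $r\ge t+4\ge6$ and $n\ge t+6\max\{(t+2)^2,r\ell\}$. If $H$ is $t$-intersecting and $|H|\ge\binom N\ell-\binom{N-\ell}\ell$, then $H$ lies in a copy of $F_0$, $F_1$ or some $HM_j$.
\end{theorem}

Wen and Lv also proved an approximate Han--Kohayakawa theorem for $r\ge(1+\eta)t$ and $n\ge Ctr\log r$. They asked~\cite[Problem 2]{WL} whether there is an absolute constant $C$ such that, for $r\ge t+2\ge4$ and $n\ge Crt$, every nontrivial $t$-intersecting $r$-graph that lies in no copy of $F_1$ or $HM_1$ has at most $|K_\ell|$ edges.

In this paper we extend Theorems~\ref{km} and~\ref{ku} to all $t$ in the range \eqref{range}, and we answer this question.

\section{Results}

For $t\ge2$ the threshold involves one more family.

\begin{con}
Let $e_0$ be an $r$-set with exactly $t$ vertices in $[t+2]$. The $r$-graph $F_1^-$ consists of $e_0$ and the edges of $F_1$ that meet $e_0$ in at least $t$ vertices.
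\end{con}

For $2\le q\le\ell$ put
$$\theta_q=\max\{|K_q|,|F_1^-|,|F_2|\}\quad(q\ne3),\qquad \theta_3=\max\{|K_3|,|F_1^-|,|F_2|,|L_3|\}.$$

\begin{theorem}\label{main}
There is an absolute constant $n_0$ with the following property. Let $t\ge1$, $r\ge t+3$, $n>(t+1)(r-t+1)$ and $n\ge n_0$. If $H$ is a $t$-intersecting $n$-vertex $r$-graph with $|H|>\theta_{\ell-1}$, then $H$ lies in a copy of $F_0$, $F_1$ or $HM_j$ for some $j\in\{1,\dots,\ell,N-\ell\}$. The bound on $|H|$ is sharp.
\end{theorem}

Since $n_0$ depends on neither $r$ nor $t$, only finitely many triples are left out. For $t=1$ and large $n$ we have $\theta_{\ell-1}=|K_{\ell-1}|$, and we recover Theorem~\ref{km}. In general none of the terms of $\theta_{\ell-1}$ can be dropped. For large $n$, the maximum is $|F_1^-|$ if $\ell=3$ and $t\ge2$, and it is $|L_3|$ if $\ell=4$ and $t\ge5$. It is $|F_2|$ if $\ell$ is fixed, $t$ is large and $n=O(t)$.

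We deduce Theorem~\ref{main} from two results on cores of all sizes. The first has no exceptional parameters.

\begin{theorem}\label{above}
Let $t\ge2$, $2\le q\le\ell$ and $n>(t+1)(r-t+1)$. If $H$ is a $t$-intersecting $n$-vertex $r$-graph with $|H|>\max\{|F_1|,|K_q|\}$, then $H$ has a $(q+1)$-core. The bound on $|H|$ is sharp.
\end{theorem}

The second reaches below the size of $F_1$. Its extra condition on $n$ follows from \eqref{range} once $t\ge C$.

\begin{theorem}\label{below}
There is an absolute constant $C$ with the following property. Let $t\ge1$, $n>(t+1)(r-t+1)$ and $n\ge C\ell$. Let $2\le q\le\ell$, where $q\ge4$ or $q\ge\ell-1$. If $H$ is a $t$-intersecting $n$-vertex $r$-graph with $|H|>\theta_q$, then $H$ has a $(q+1)$-core or lies in a copy of $F_1$. The bound on $|H|$ is sharp.
\end{theorem}

The case $q=\ell$ gives the Han--Kohayakawa theorem for $t$-intersecting families.

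\begin{corollary}\label{hk}
Let $r\ge t+2$, $n>(t+1)(r-t+1)$ and $n\ge n_0$. The largest size of a $t$-intersecting $r$-graph that lies in no copy of $F_0$, $F_1$ or $HM_1$ is $\theta_\ell$. There is an absolute constant $C'$ such that, for $t\ge2$ and $n\ge C'rt$, this size is $|K_\ell|$ if $\ell\ne3$, and is $|L_3|>|K_3|$ if $\ell=3$.
\end{corollary}

Thus the question of Wen and Lv has a positive answer, except when $r=t+3$.

The proofs use two moves that never decrease the size of $H$: shifting, and the generating set exchange of Ahlswede and Khachatrian~\cite{AK97}. One move applied to an extremal counterexample yields a family that satisfies the theorem. We show that the counterexample was then already close to $F_0$ or $F_1$, and near these two families we can count exactly. Tracing a family back through a shift is a familiar device (see, e.g., \cite{HK,HP}); here we trace it back through the exchange as well. The exact count near $F_0$ is a weighted form of the bipartite switching argument of Kupavskii~\cite{Ku}, which builds on~\cite{KZ}.

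\section{Tools}

Put
$$c_i=\binom{N-i}{\ell-1},\qquad s_u=c_1+\dots+c_u=\binom N\ell-\binom{N-u}\ell,\qquad b_u=\binom{N-u}{\ell+1-u},\qquad \xi=\frac{N-2}{\ell-1}.$$
Then $\xi>t+1$, and
$$b_2=c_2=\xi b_3,\qquad c_3=b_2-b_3,\qquad b_{u+1}\le b_u/\xi\quad(u\ge2).$$
Also $|L_u|=s_u+tb_u$, so $|F_1|=s_2+tb_2$. Counting the $\ell$-sets that miss one of two $(\ell+1)$-sets gives
\begin{equation}\label{K}
|K_q|=\binom N\ell-\binom{N-\ell-1}\ell-\sum_{i=1}^{\ell+1-q}c_{\ell+1+i}+2t.
\end{equation}
In particular, $|K_q|$ is nondecreasing in $q$. Clearly $|K_q|\ge s_q$.

Two families are \emph{cross-intersecting} if each member of one meets each member of the other. We use the Kruskal--Katona theorem in Hilton's form (see~\cite{FK}): two cross-intersecting uniform families remain cross-intersecting when each is replaced by the lexicographic initial segment of the same size.

\begin{lemma}\label{kk}
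Let $M\ge g+h$, and let $\A\subseteq\binom{[M]}g$ and $\B\subseteq\binom{[M]}h$ be cross-intersecting. Put $\sigma_u=\binom Mg-\binom{M-u}g$ and $\beta_u=\binom{M-u}{h-u}$.

(i) If $u\ge1$ and $|\A|\ge\sigma_u$, then $|\B|\le\beta_u$.

(ii) If $u\ge0$, $g\ge h-u$ and $|\B|\le\beta_u$, then $\binom Mg-|\A|\ge\left(\frac{M-h}g\right)^{g-h+u}|\B|$.

(iii) If $u\ge1$, $w\ge0$ and $\sigma_u\le|\A|\le\sigma_{u+1}$, then $|\A|+w|\B|\le\max\{\sigma_u+w\beta_u,\ \sigma_{u+1}+w\beta_{u+1}\}$.
\end{lemma}

\begin{proof}
We may assume that $\A$ and $\B$ are initial segments. In (i), $\A$ contains all $g$-sets that meet $[u]$, so every member of $\B$ contains $[u]$.

In (ii), every member of $\B$ again contains $[u]$. The disjointness graph between the $(h-u)$-subsets and the $g$-subsets of $[M]\setminus[u]$ is biregular. So at least $|\B|\binom{M-u}g/\binom{M-u}{h-u}$ sets are missing from $\A$. The ratio of the two binomial coefficients is a product of $g-h+u$ factors $(M-h-i)/(g-i)\ge(M-h)/g$.

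In (iii), $\A$ consists of all sets that meet $[u]$ and a fraction $\alpha$ of the sets with least element $u+1$. By biregularity, $\B$ contains at most a fraction $1-\alpha$ of the $\beta_u-\beta_{u+1}$ sets that contain $[u]$ and miss $u+1$. So $|\A|+w|\B|$ is at most a convex combination of the two given numbers.
\end{proof}

Let $H$ be $t$-intersecting and let $X$ be a $t$-set. Put $\A_X=\A_X(H)=\{e\setminus X:X\subseteq e\in H\}$ and $\gamma_X=\gamma_X(H)=|H|-|\A_X|$. Let $\B_X$ be the family of all $(\ell+1)$-subsets of $[n]\setminus X$ that meet every member of $\A_X$.

Suppose that an edge $e$ misses exactly $i\ge1$ vertices of $X$. Then the $(\ell+i)$-set $e\setminus X$ meets each member of $\A_X$ in at least $i$ vertices, so all its $(\ell+1)$-subsets lie in $\B_X$. For the edges with a given intersection with $X$, the sets $e\setminus X$ form an $i$-intersecting family. Katona's shadow theorem~\cite{Ka} implies that, for $j\le i$, an $i$-intersecting family of $g$-sets is no larger than the family of $(g-j)$-subsets of its members. Hence
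\begin{equation}\label{gam}
\gamma_X\le(2^t-1)|\B_X|,\quad\text{and}\quad\gamma_X\le t|\B_X|\ \text{ if every edge has at least $t-1$ vertices in $X$}.
\end{equation}
The same factor $2^t-1$ appears in the work of Ellis, Keller and Lifshitz~\cite{EKL}.

For $i<j$, the \emph{shift} $S_{ij}$ replaces $j$ by $i$ in every edge that contains $j$ but not $i$, unless the resulting set is already an edge. It preserves size, inclusion and the $t$-intersecting property~\cite{F3}. An $r$-graph fixed by all shifts is \emph{shifted}. An \emph{extremal counterexample} to a statement is one of maximum size which, subject to that, minimizes $\sum_{e\in H}\sum_{x\in e}x$. If $H$ is an extremal counterexample, then no $S_{ij}(H)\ne H$ and no larger $r$-graph is a counterexample.

\begin{lemma}\label{shift}
Let $H$ be $t$-intersecting, $H'=S_{ij}(H)$, and let $X$ be a $t$-set. Then $\gamma_Y(H)\le\gamma_X(H')+b_2$ for some $t$-set $Y$. If $|\A_X(H')|>c_1+2b_2$, then $b_2$ can be replaced by $b_3$ in this bound.
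\end{lemma}

\begin{proof}
Unless $i\in X$ and $j\notin X$, we have $\gamma_X(H)\le\gamma_X(H')$. In the remaining case put $X'=X-i+j$ and
$$\A_i=\{e\setminus X:X\subseteq e\in H-j\},\qquad\A_j=\{e\setminus X':X'\subseteq e\in H-i\}.$$
These are cross-intersecting families of $\ell$-sets on $N-1$ vertices. We have $\gamma_X(H)\le\gamma_X(H')+|\A_j|$ and $\gamma_{X'}(H)\le\gamma_X(H')+|\A_i|$, so it suffices to bound the smaller family.

In Lemma~\ref{kk} we now have $\sigma_1=\beta_1=b_2$, $\sigma_2=b_2+c_3$ and $\beta_2=b_3$. By (i), the smaller family has at most $b_2$ members. Under the extra hypothesis, $|\A_i|+|\A_j|>2b_2=\sigma_1+\beta_1=\sigma_2+\beta_2$. Then the larger family has more than $\sigma_2$ members by (iii), and the smaller has at most $b_3$ by (i).
\end{proof}

For a $t$-intersecting $H$, let $m(H)$ be the least $m$ for which the \emph{traces} $e\cap[m]$, $e\in H$, form a $t$-intersecting family. The next lemma is the exchange argument of~\cite{AK97}. We include the proof, since we need to know which edges survive.

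\begin{lemma}\label{exch}
Let $H$ be shifted and $t$-intersecting, with $m=m(H)\ge t+3$. Then there is a $t$-intersecting $r$-graph $H'\supseteq H-m$ with $|H'|>|H|$.
\end{lemma}

\begin{proof}
Let $\G$ be the family of traces on $[m]$. Call $G,G'\in\G$ a \emph{tight pair} if $|G\cap G'|=t$ and $m\in G\cap G'$. Tight pairs exist by the minimality of $m$. For a tight pair we have $G\cup G'=[m]$, since otherwise we could shift $m$ in $G$ to a vertex outside $G\cup G'$. So $|G|+|G'|=m+t$.

Let $\G_a$ be the family of $a$-sets that belong to a tight pair, and fix $a,b$ with $a+b=m+t$ and $\G_a,\G_b\ne\emptyset$. Note that $G-m\notin\G$ for $G\in\G_a\cup\G_b$. Each $a$-subset of $[m]$ is the trace of $x_a=\binom{n-m}{r-a}$ sets of size $r$. We will modify $\G$, keeping it $t$-intersecting and deleting only sets that contain $m$. Then $H'$ consists of all $r$-sets whose trace is in the new family.

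If $a\ne b$, we may delete $\G_b$ and add $\{G-m:G\in\G_a\}$, or do the same with $a$ and $b$ interchanged. If neither choice increases the number of $r$-sets, then $|\G_a|x_{a-1}\le|\G_b|x_b$ and $|\G_b|x_{b-1}\le|\G_a|x_a$. But $n>2r-t+1$ gives
$$\frac{x_{a-1}x_{b-1}}{x_ax_b}=\frac{n-m-r+a}{r-b+1}\cdot\frac{n-m-r+b}{r-a+1}>1,$$
a contradiction.

If $a=b$, some $i<m$ is missed by a subfamily $\G'\subseteq\G_a$ with $|\G'|\ge\frac{m-a}{m-1}|\G_a|$. No tight pair lies in $\G'$. So we may delete $\G_a\setminus\G'$ and add $\{G-m:G\in\G'\}$. This increases the number of $r$-sets if $\frac{m-a}{m-1}\cdot\frac{n-m+1}{r-a+1}>1$. As $2a=m+t$, this inequality says that $n>\frac{2(m-1)}{m-t}(\ell+1)$, which follows from \eqref{range}.
\end{proof}

Let $U=F_0\cup F_1$. An $r$-graph has a $2$-core if and only if it lies in a copy of $U$.

\begin{lemma}\label{back}
Let $H$ be shifted, $m\ge t+3$ and $J\in\{F_0,F_1,U\}$. If all but at most $\delta$ edges of $H-m$ lie in some copy of $J$, then all but at most $\delta$ of them lie in $J$ itself. If $J=F_0$, then moreover $\gamma_{[t]}(H)\le tb_3+(t+2)\delta$.
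\end{lemma}

\begin{proof}
If $m$ is one of the special vertices of the copy, replace it by an unused vertex; the copy loses no set that misses $m$. The shifts not involving $m$ fix $H-m$, and a suitable sequence of them turns the copy into $J$. As shifts preserve size and inclusion, they do not decrease the size of an intersection. This proves the first statement.

Let $J=F_0$, and call an edge \emph{outer} if it does not contain $[t]$. Replacing $m$ by $t+3$ where necessary maps the outer edges that miss $t+3$ injectively to outer edges of $H-m$. So there are at most $\delta$ of them. At most $tb_3$ outer edges contain $t+3$ and miss only one vertex of $[t+2]$. In any other outer edge through $t+3$, replace $t+3$ by the largest missing vertex of $[t+2]$. The result is an outer edge that misses $t+3$, and each such edge arises at most $t+1$ times.
\end{proof}

\section{Families close to a star}

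For $\ell\ge4$ put $\lambda=(N-\ell-3)/(\ell-2)$. Note that $\lambda>t$.

\begin{lemma}\label{local}
Let $N\ge2\ell+3$, $2\le q\le\ell$ and $4\le u\le\ell$. Let $H$ be $t$-intersecting with $|\A_X|\ge s_u$. Suppose that every edge has at least $t-1$ vertices in $X$, or that $\lambda^{u-3}\ge2^t-1$. Then $H$ has a $(q+1)$-core of the form $(X,Q)$, or $|H|\le|K_q|$.
\end{lemma}

\begin{proof}
Assume that there is no such core. There are two cases.

(a) Every edge has at least $t-1$ vertices in $X$. Put $w=t$ and $\B=\{e\setminus X:X\not\subseteq e\in H\}$. Then $\B\ne\emptyset$ and $|\bigcap\B|\le q$. Let $\M$ be a minimal subfamily of $\B$ with $|\bigcap\M|\le q$.

(b) Some edge has at most $t-2$ vertices in $X$. Put $w=2^t-1$ and $\B=\B_X$. Then $\B$ contains the family $\M$ of all $(\ell+1)$-subsets of some $(\ell+2)$-set.

In both cases $w\le\lambda^{u-3}$ and $|\cov(\B)|\ge s_u$. Also $|H|\le\Phi(\B):=|\cov(\B)|+w|\B|$, where in (b) we use \eqref{gam}. Write $\M=\{M_1,\dots,M_k\}$, where $k\ge2$, and put
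$$Z_0=\bigcap\M,\qquad Z_i=\Big(\bigcap_{j\ne i}M_j\Big)\setminus M_i,\qquad Z=Z_0\cup Z_1\cup\dots\cup Z_k.$$
The sets $Z_0,\dots,Z_k$ are pairwise disjoint, and $Z_1,\dots,Z_k$ are nonempty.

We first show that $\Phi(\B)\le\Phi(\M)$. Let $I\subseteq[n]\setminus X$ meet every member of $\M$, and let $\B^I$ be the family of members of $\B$ disjoint from $I$. \emph{Switching at $I$} means deleting $\B^I$ from $\B$. This keeps $\M$, and afterwards every $\ell$-set containing $I$ lies in $\cov(\B)$. So a switch does not decrease $\Phi$ provided that
\begin{equation}\label{hall}
\text{at least $w|\B^I|$ of the $\ell$-sets containing $I$ are disjoint from some member of $\B^I$.}
\end{equation}

Let $|I|=2$. We have $s_u=\sum_{J\subseteq I}\big[\binom{N-2}{\ell-|J|}-\binom{N-2-u}{\ell-|J|}\big]$. So for some $J\subseteq I$, the family $\{A\setminus I:A\in\cov(\B),\ A\cap I=J\}$ is at least as large as the corresponding summand. It is cross-intersecting with $\B^I$, so Lemma~\ref{kk}(i) gives $|\B^I|\le\binom{N-2-u}{\ell+1-u}$. Now Lemma~\ref{kk}(ii) with $(M,g,h)=(N-2,\ell-2,\ell+1)$ gives \eqref{hall}, because $\lambda^{u-3}\ge w$. Since $\cov(\B)$ only grows, we may switch at all such pairs in turn.

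After this, every $B\in\B\setminus\M$ contains $Z$. Indeed, any $z\in Z\setminus B$ lies in all members of $\M$ except possibly one, say $M_i$. Adding to $z$ a vertex of $M_i\setminus B$ gives a set of size at most two that meets every member of $\M$ and misses $B$. It extends to a pair with the same properties, so $B$ would have been deleted. In case (b) we have $|Z|=\ell+2$, and hence $\B=\M$.

In case (a), minimality gives $|Z_0|+|Z_i|\ge q+1$ for $i\ge1$, so $|Z|\ge q+k$. If some $B\in\B\setminus\M$ remains, form $I$ by choosing a vertex from each $M_i\setminus B$. Then $|I|\le k$ and $I\cap Z=\emptyset$, and all members of $\B^I$ contain $Z$. Apply Lemma~\ref{kk}(ii) with $u=0$ on the vertices outside $X\cup Z\cup I$, with $g=\ell-|I|$ and $h=\ell+1-|Z|$. Here $g-h\ge q-1\ge1$ and $(M-h)/g\ge(N-\ell-1)/\ell>t$, so \eqref{hall} holds. Repeating this step, we again reach $\B=\M$.

It remains to bound $\Phi(\M)$, and for this we count as in~\cite{Ku}. List $M_1\setminus Z_0$ as $y_1,\dots,y_p$, where $p\ge\ell+1-q$ and $y_i\in Z_{i+1}$ for $i<k$. There are $\binom{N-\ell-1}\ell$ sets of size $\ell$ disjoint from $M_1$. For each $i\le p$, choose a member of $\M$ that misses $y_i$. Count the $\ell$-sets that contain $y_i$ and are disjoint from this member and from $\{y_1,\dots,y_{i-1}\}$. There are at least $c_{\ell+1+i}$ of them. For $i<k$ the chosen member is $M_{i+1}$, which contains $y_1,\dots,y_{i-1}$, so there are $c_{\ell+2}$ of them. All the sets counted are distinct and lie outside $\cov(\M)$. Comparing with \eqref{K}, we get
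$$|\cov(\M)|\le|K_q|-2t-(k-2)(c_{\ell+2}-c_{\ell+3}).$$
Also $c_{\ell+2}-c_{\ell+3}=\binom{N-\ell-3}{\ell-2}\ge\lambda^{\ell-2}\ge\lambda w$. In case (a) we have $w=t$, and in case (b) we have $k=\ell+2$ and $\lambda>2$. Either way $\Phi(\M)\le|K_q|$.
\end{proof}

\section{Proof of Theorem~\ref{above}}

The sharpness statements are proved in Section~\ref{last}. Let $t\ge2$ and $w=2^t-1$. Put $v=t+2$, except that $v=5$ when $t=2$ and $\xi<4$. We need three estimates:
\begin{equation}\label{est}
wb_v\le b_3,\qquad(t+2)wb_v\le c_3,\qquad s_u+wb_u\le|F_1|\quad(t+1\le u\le v).
\end{equation}
Since $w\le(t+1)^{t-1}\le\xi^{t-1}$, we have $wb_{t+1}\le b_2$ and $wb_{t+2}\le b_3$. This gives the first estimate. The second follows from $(t+2)w\le(\xi-1)\xi^{v-3}$. For $t\ge3$ this holds because $(t+2)(2^t-1)\le t(t+1)^{t-1}$. For $t=2$ it reads $12\le(\xi-1)\xi$ with $\xi\ge4$, or $12\le(\xi-1)\xi^2$ with $\xi>3$.

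For the third estimate, note that $|F_1|-s_u=tb_2-(c_3+\dots+c_u)$. This is at least $b_2$ for $u=t+1$ and at least $tb_3$ for $u=t+2$. If $t=2$ and $\xi<4$, then $c_{i+1}\le\frac34c_i$ for $i\ge2$, so $|F_1|-s_5\ge\frac{17}{64}b_2>\frac19b_2\ge wb_5$.

Call $H$ \emph{good} if $|\A_X|\ge s_v$ for some $X$. In that case $\gamma_X\le wb_v$, by Lemma~\ref{kk}(i) and \eqref{gam}.

\begin{claim}\label{c1}
If $H$ is $t$-intersecting, $|H|>|F_1|$ and $\gamma_X\le tb_3+c_3$ for some $X$, then $H$ is good.
\end{claim}

\begin{proof}
We have $|\A_X|>s_2+tb_2-tb_3-c_3=s_2+(t-1)c_3\ge s_{t+1}$. If $|\A_X|<s_v$, then \eqref{gam}, Lemma~\ref{kk}(iii) and \eqref{est} give $|H|\le|\A_X|+w|\B_X|\le|F_1|$.
\end{proof}

\begin{claim}\label{c2}
Every $t-$intersecting $H$ with $|H|>|F_1|$ is good.
\end{claim}

\begin{proof}
Let $H$ be an extremal counterexample. If some $S_{ij}(H)\ne H$, then $S_{ij}(H)$ is good. Lemma~\ref{shift} then gives a set $Y$ with $\gamma_Y(H)\le wb_v+b_2\le2b_3+c_3$, contrary to Claim~\ref{c1}. So $H$ is shifted.

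If $m(H)\le t+2$, then either some trace on $[t+2]$ has size $t$ and $H$ is trivial, or $H\subseteq F_1$. The former contradicts Claim~\ref{c1}, and the latter contradicts $|H|>|F_1|$. So $m(H)\ge t+3$, and the $r$-graph $H'$ of Lemma~\ref{exch} is good. By Lemma~\ref{back}, $\gamma_{[t]}(H)\le tb_3+(t+2)wb_v\le tb_3+c_3$. This again contradicts Claim~\ref{c1}.
\end{proof}

Now let $H$ be as in the theorem, and take $X$ with $|\A_X|\ge s_v$. If $\ell<v$, then $|\B_X|\le b_v\le1$, so $H$ has an $(\ell+1)$-core. If $\ell\ge v$, then Lemma~\ref{local} applies with $u=v$, because $\lambda^{v-3}\ge w$. Indeed, $t^{t-1}\ge w$ for $t\ge3$. For $t=2$, either $v=5$ and $\lambda^2>4$, or $\xi\ge4$ and $\lambda\ge(3\ell-5)/(\ell-2)>3$. \qed

\section{Proof of Theorem~\ref{below}}

We let $\xi\to\infty$, which is ensured by taking $C$ large. All $o(\cdot)$ and $O(\cdot)$ terms are uniform in the other parameters. Put $\theta=\theta_q$ and $D=\binom{N-2}{\ell-2}$, the number of $r$-sets that contain a given $(t+2)$-set. Then $D=(1+o(1))b_3$, and $c_i=(1+o(1))b_2$ for $i\le4$. We have
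$$\theta\ge s_2\ge2\xi b_3\qquad\text{and}\qquad\theta\ge|F_2|\ge\binom{t+4}2\binom{N-4}{\ell-2}\ge\frac{t^2b_3}2.$$
Hence
\begin{equation}\label{theta}
\theta\ge t\sqrt\xi\,b_3,\qquad\text{and so}\qquad tb_3=o(\theta).
\end{equation}
Say that $H$ is \emph{close to} $J$ if all but at most $\theta/10$ of its edges lie in a copy of $J$. In the claims of this section, $H$ is $t$-intersecting and $|H|>\theta$.

\begin{claim}\label{c3}
Let $H$ be shifted and $m=m(H)$. If $m\le t+4$, then $H$ is close to $F_0$ or $F_1$. If $m\ge t+5$ and $H-m$ lies in a copy of $J\in\{F_1,U\}$, then $H$ is close to $J$.
\end{claim}

\begin{proof}
Let $m\le t+4$, and take traces on $[t+4]$. As $H\not\subseteq F_2$, some trace has size at most $t+1$, and by shiftedness some trace lies in $[t+1]$. So every edge outside $F_1$ has exactly $t$ vertices in $[t+1]$ and misses $t+2$. If all these edges contain $t+3$ and $t+4$, there are at most $(t+1)b_3$ of them. Otherwise, by shiftedness, for each $y\in\{t+1,t+2,t+3\}$ some trace lies in $[t]+y$. Then $H$ has a $3$-core with $X=[t]$, so $\gamma_{[t]}\le tb_3$. In both cases \eqref{theta} finishes the proof.

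Let $m\ge t+5$. By Lemma~\ref{back}, $H-m\subseteq J$. So if $e\in H\setminus J$, then $m\in e$, and $e-m+j\in J$ for every $j<m$ outside $e$. It follows that $e$ contains $t+3,\dots,m$. Also $e$ has exactly $t$ vertices in $[t+2]$: if it had fewer, we could choose $j$ so that $e-m+j$ has at most $t$ vertices in $[t+2]$, one of them being $t+1$ or $t+2$. Hence $|H\setminus J|\le\binom{t+2}2\binom{N-5}{\ell-3}\le\binom{t+2}2b_3/\xi=o(\theta)$.
\end{proof}

\noindent{\bf Case 1:} $q\ge4$. Here $\theta\ge s_4=(4+o(1))b_2$.

\begin{claim}\label{c4}
If $H$ is close to $F_0$, then it has a $(q+1)$-core.
\end{claim}

\begin{proof}
Take $X$ with $|\A_X|\ge0.9\theta>s_3$. Suppose first that every edge has at least $t-1$ vertices in $X$. If $|\A_X|\ge s_4$, we are done by Lemma~\ref{local}. Otherwise \eqref{gam} and Lemma~\ref{kk}(iii) give $|H|\le\max\{|L_3|,|L_4|\}$. But $|L_3|=s_3+tb_3<\theta$, and Lemma~\ref{local} applied to $L_4$ gives $|L_4|\le|K_4|\le\theta$. This is a contradiction.

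Suppose now that some edge has at most $t-2$ vertices in $X$. Then some $(\ell+2)$-set contains two vertices of every member of $\A_X$. So $|\A_X|\le\binom{\ell+2}2D\le0.6(\ell+1)^2D$. Put $h=\min\{\ell+1,\lfloor N/(20\ell)\rfloor\}$. By the count in \eqref{K}, $|K_q|$ is at least the number of $\ell$-subsets of $[N]$ that meet each of two disjoint $(\ell+1)$-sets. Therefore
$$\theta\ge h^2\binom{N-2h}{\ell-2}\ge h^2\Big(1-\frac{2h\ell}N\Big)D\ge0.9h^2D,$$
and $|\A_X|\ge0.8h^2D$. This forces $h=\lfloor N/(20\ell)\rfloor$. Then $c_1=D(N-1)/(\ell-1)\le30hD$, so $|\A_X|\ge uc_1\ge s_u$ for $u=\lfloor h/40\rfloor$. Since $u\ge\xi/2000$ and $\lambda\ge\xi-2$, we have $\lambda^{u-3}\ge2^\xi\ge2^t$. Lemma~\ref{local} completes the proof.
\end{proof}

\begin{claim}\label{c5}
If $H$ is close to $F_1$, then it lies in a copy of $F_1$.
\end{claim}

\begin{proof}
Let $Z$ be the $(t+2)$-set of the copy. Let $\delta\le\theta/10$ be the number of edges with at most $t$ vertices in $Z$, and suppose that $\delta>0$. For $I\subseteq Z$ put $\R_I=\{e\setminus Z:e\in H,\ Z\setminus e=I\}$, and write $\T_z=\R_{\{z\}}$. Let
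$$\Lambda=\sum_{z\in Z}(b_2-|\T_z|),\qquad\kappa=\binom{N-2-\ell}{\ell-1},\qquad\mu=\frac{N-2-\ell}{\ell-1}\ge\max\{t,\xi-2\}.$$
Since $|F_1|-\Lambda+\delta\ge|H|>|F_1^-|=|F_1|-t\kappa+1$, we have
\begin{equation}\label{loss}
\delta>\Lambda-t\kappa+1.
\end{equation}

If $|I|=2$, then $\R_I$ is a family of $\ell$-sets that is cross-intersecting with $\T_z$ for each $z\notin I$. If $|I|\ge3$, then the $(\ell+1)$-subsets of the members of $\R_I$ are cross-intersecting with every $\T_z$. One $\ell$-set excludes $\kappa$ sets from $\T_z$, two $\ell$-sets exclude at least $\kappa+\kappa/\mu$, and an $(\ell+1)$-set excludes $\kappa-\kappa/\mu$. In particular $\Lambda\ge t\kappa$, and so $\delta\ge2$ by \eqref{loss}. Thus one of the following holds:

$\bullet$ $\R_I\ne\emptyset$ for some $I$ with $|I|\ge3$, and $\Lambda\ge(t+2)(\kappa-\kappa/\mu)$;

$\bullet$ $\R_I\ne\emptyset$ for two pairs $I$, and $\Lambda\ge(t+1)\kappa$;

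$\bullet$ $|\R_I|\ge2$ for some pair $I$, and $\Lambda\ge t(\kappa+\kappa/\mu)$.

\noindent In each case $\Lambda\ge t\kappa+\kappa/\mu$, so \eqref{loss} gives $\delta>\kappa/\mu$.

Next, $\sum_z|\T_z|\ge0.9\theta-D$, and the two largest terms add up to at most $2b_2\le(\frac12+o(1))\theta$. So the third largest term is at least $\theta/(3t)\ge ub_3$, where $u=\lfloor\theta/(3tb_3)\rfloor$. By our bounds on $\theta$, we have $u\to\infty$ and $u\ge t/7$. Choose $I$ with $|I|\ge2$ and $|\R_I|\ge\delta/2^{t+2}$. Choose $z$ with $|\T_z|\ge ub_3$, taking $z\notin I$ if $|I|=2$.

There is a family of at least $|\R_I|$ sets, all of size $\ell$ or all of size $\ell+1$, that is cross-intersecting with $\T_z$. For $|I|\ge3$ this follows from Katona's theorem, since $\R_I$ is $(|I|-2)$-intersecting. Apply Lemma~\ref{kk}(i) and (ii) with $M=N-2$ and $g=\ell-1$, noting that $\sigma_u\le ub_3$. We get
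$$\Lambda\ge b_2-|\T_z|\ge(\mu/2)^{u-2}\,\delta/2^{t+2}\ge(t+1)\mu\delta>t\kappa+\delta,$$
contrary to \eqref{loss}.
\end{proof}

Let $H$ be an extremal counterexample to the theorem. By Claims~\ref{c4} and~\ref{c5}, it is close to neither $F_0$ nor $F_1$.

Suppose that $H'=S_{ij}(H)\ne H$. If $H'$ has a $(q+1)$-core $(X,Q)$, then $\gamma_X(H')\le tb_5=o(\theta)$, and so $|\A_X(H')|>c_1+2b_2$. By Lemma~\ref{shift}, $H$ is close to $F_0$, a contradiction. Hence $H'$ lies in a copy of $F_1$, with $(t+2)$-set $Z$ say. As $H$ does not lie in this copy, $i\in Z$ and $j\notin Z$. Every edge of $H$ either contains $Z-i$, or misses exactly one $z\in Z-i$ and meets $\{i,j\}$.

For $z\in Z-i$ and $x\in\{i,j\}$, let $\T_z^x$ consist of the sets $e\setminus(Z+j)$, where $e\in H$ misses $z$ and $e\cap\{i,j\}=\{x\}$. The families $\T_z^i$ and $\T_z^j$ are disjoint, as otherwise $H'$ would have an edge with only $t$ vertices in $Z$. So $|\T_z^i|+|\T_z^j|\le b_2$. At most $c_1+(t+1)b_3$ edges are counted by none of these families. Hence the second largest of the $t+1$ sums $|\T_z^i|+|\T_z^j|$ is at least
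$$\frac{\theta-c_1-(t+1)b_3-b_2}t\ge\frac\theta{3t}>2b_3.$$
For $z\ne z'$, the families $\T_z^i$ and $\T_{z'}^j$ are cross-intersecting. By Lemma~\ref{kk}(i) with $u=1$, they cannot both have more than $b_3$ members. So for one $x\in\{i,j\}$, two of the families $\T_z^x$ have more than $b_3$ members, and then every family with the other superscript has at most $b_3$ members. Thus all but $(t+1)b_3$ edges of $H$ lie in the copy of $F_1$ on $Z-i+x$, a contradiction.

So $H$ is shifted, and $m(H)\ge t+5$ by Claim~\ref{c3}. The $r$-graph $H'$ of Lemma~\ref{exch} satisfies the conclusion of the theorem. If it lies in a copy of $F_1$, then $H$ is close to $F_1$ by Claim~\ref{c3}. If it has a $(q+1)$-core, then Lemma~\ref{back} gives $\gamma_{[t]}(H)\le tb_3+(t+2)tb_5=o(\theta)$, so $H$ is close to $F_0$. Both are contradictions, and Case 1 is proved.

\medskip
\noindent{\bf Case 2:} $q\le3$. Here $\ell\le4$, $q\in\{\ell-1,\ell\}$ and $N\to\infty$.

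\begin{claim}\label{c6}
If all but at most $\theta/10$ edges of $H$ lie in the union of two copies of $U$, then $H$ has a $2$-core.
\end{claim}

\begin{proof}
We may assume that $H$ is nontrivial. Then for every $t$-set $X$ there is a member of $\B_X$, and each edge through $X$ meets it. So the edges of $H$ in one copy of $U$ each contain one of $t+\ell+1\le6t$ given sets of size $t+1$. A $(t+1)$-set lies in at most $c_1\le(\frac12+o(1))\theta$ edges, and $tD=o(\theta)$. Hence there are two $(t+1)$-sets $T_1,T_2$ that each lie in more than $5D$ edges.

If an edge $e$ had $|e\cap T_i|=t-j$ with $j\ge1$, then every edge through $T_i$ would meet a fixed $(\ell+1)$-subset of $e\setminus T_i$. There would be at most $5D$ such edges. So every edge has at least $t$ vertices in each $T_i$. Likewise $|T_1\cap T_2|=t$, since otherwise every edge through $T_1$ would meet a fixed pair in $T_2\setminus T_1$. Therefore $(T_1\cap T_2,\,T_1\triangle T_2)$ is a $2$-core.
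\end{proof}

It follows that every $t$-intersecting $H$ with $|H|>\theta$ has a $2$-core. Indeed, let $H$ be an extremal counterexample to this statement. If $S_{ij}(H)\ne H$, then $S_{ij}(H)$ lies in a copy of $U$, so $H$ lies in the union of two copies. If $H$ is shifted, it is close to $U$ by Lemma~\ref{exch} and Claim~\ref{c3}. Both contradict Claim~\ref{c6}.

Now suppose that $H$ is a counterexample to the theorem. Choose a $2$-core of $H$, with $t$-set $X$. Let $\B=\{e\setminus X:X\not\subseteq e\in H\}$, $Q=\bigcap\B$ and $p=|Q|$, so that $2\le p\le q$. Put $\B'=\{B\setminus Q:B\in\B\}$, and let $\A'$ consist of the members of $\A_X$ disjoint from $Q$. Then $\A'$ and $\B'$ are cross-intersecting, $\B'$ has no common vertex, and
$$|H|\le s_p+|\A'|+t|\B'|.$$
If $\A'=\emptyset$, then $H\subseteq L_p$, which is impossible for both $p=2$ and $p=3$. So $\A'\ne\emptyset$, whence $|\B'|=O(N^{\ell-p})$. Also $|\A'|=O(N^{\ell-2})$. If $p=2<q$, this gives $|H|\le s_2+O(tb_3)<\theta$. Thus $p=q$.

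If $q=\ell$, then $\B'$ consists of at least two and at most $\ell$ singletons. So either $H\subseteq K_q$, or $\ell=3$ and $|H|\le s_3+1+3t\le|L_3|$. Both are impossible.

If $q=\ell-1$, then $\B'$ is a graph, and we argue much as in~\cite{KM}. As $H\not\subseteq K_q$, this graph does not consist of exactly two disjoint edges. So it has at most three vertex covers of size two. It has no cover of size one, and $O(1)$ minimal covers of size at most $\ell$. Therefore
$$|\A'|\le(3+o(1))\binom N{\ell-2},\qquad\text{while}\qquad|K_q|\ge s_q+(4-o(1))\binom N{\ell-2}.$$
If $\ell=4$, then $|\B'|=O(N)$ and $|L_3|=s_3+(1-o(1))t\binom N2$. Hence $|H|\le\max\{|K_3|,|L_3|\}$, a contradiction.

Finally, let $\ell=3$. If $|\A'|=1$, then $|H|\le|F_1^-|$. So $|\A'|\ge2$. A vertex of degree at least $4$ in $\B'$ lies in every member of $\A'$, so the number $g$ of such vertices is at most $2$. Then $|\B'|\le gN+O(1)$ and $|\A'|\le(3-g+o(1))N$. Thus $|H|\le s_2+(1+o(1))(2t+1)N$. But $\max\{|K_2|,|F_1^-|\}\ge s_2+(1-o(1))\max\{4,3t\}N$, and $2t+1\le\frac56\max\{4,3t\}$. This contradiction completes the proof. \qed

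\section{Proofs of Theorem~\ref{main} and Corollary~\ref{hk}}\label{last}

\noindent{\bf Sharpness.} Call a $(t+1)$-set a \emph{small cover} of $H$ if it has at least $t$ vertices in every edge. An $r$-graph with a $(q+1)$-core has $q+1$ small covers through a common $t$-set. A subfamily of $F_1$ has $t+2$ small covers with no common vertex. If all $r$-sets containing a set $S$ are edges, then every small cover has at least $t$ vertices in $S$.

Apply this to the sets $S=X+y$ in $K_q$ or $L_q$, where $y\in Q=\bigcap\B$. A small cover either contains $X$, or $q=2$ and it has the form $(X-x)\cup Q$. The latter fails in $K_2$, which has an edge disjoint from $Q$. So the small covers of $K_q$, and of $L_q$ for $q\ge3$, are exactly the $q$ sets $X+y$. In the same way, $F_1^-$ has exactly two small covers, $F_2$ has none, and those of $F_1$ are the $(t+1)$-subsets of $[t+2]$. Hence no family in the definition of $\theta_q$ has a $(q+1)$-core or lies in a copy of $F_1$, and $F_1$ has no $3$-core. This proves all the sharpness statements.

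\medskip
We also need to compare $K_{\ell-1}$ with $F_1$. Let $\ell\ge3$ and $x=\ell/(N-1-\ell)$, so that $0<x\le\ell/(t\ell+1)$. We have
$$\binom N\ell-|F_1|=(1-tx)\binom{N-2}\ell,\qquad\binom N\ell-|K_{\ell-1}|\le\binom{N-\ell+1}\ell\le(1+x)^{3-\ell}\binom{N-2}\ell.$$
Hence
\begin{equation}\label{comp}
|K_{\ell-1}|\ge|F_1|\quad\text{whenever}\quad f(x):=(1-tx)(1+x)^{\ell-3}\ge1.
\end{equation}
The function $\log f$ is concave and $f(0)=1$. Evaluating $f$ at $\ell/(t\ell+1)$, we see that $f(x)\ge1$ for all $n$ in the range \eqref{range} provided that
\begin{equation}\label{big}
\Big(\frac{t+2}{t+1}\Big)^{\ell-3}\ge t\ell+1.
\end{equation}

\noindent{\bf Proof of Theorem~\ref{main} and Corollary~\ref{hk}.} Put $q=\ell-1$ for the theorem and $q=\ell$ for the corollary. We must show that if $|H|>\theta_q$, then $H$ has a $(q+1)$-core or lies in a copy of $F_1$. If $n\ge C\ell$, this is Theorem~\ref{below}. Otherwise $t<C$ by \eqref{range}, and $\ell>n_0/C$. So \eqref{big} holds if $n_0$ is large, and $|H|>|K_q|\ge|F_1|$. Now Theorem~\ref{above} applies if $t\ge2$, and Theorem~\ref{ku} applies if $t=1$.

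It remains to evaluate $\theta_\ell$ for $t\ge2$ and $n\ge C'rt$. If $\ell\ge2t+3$, then $x\le1/(2t)$ and $f(x)\ge(1-tx)(1+2tx)\ge1$. So $|K_\ell|\ge|F_1|$ by \eqref{comp}. Applying Theorem~\ref{above} to $F_1^-$ and $F_2$ gives $\theta_\ell=|K_\ell|$.

If $\ell\le2t+2$, then as $C'\to\infty$ we have $\ell/\xi=o(1)$, $t/\xi=o(1)$ and $t^2/\xi=o(\ell)$. Consequently
$$|K_\ell|\ge s_\ell=(1+o(1))\ell b_2,\qquad|F_1^-|\le s_2+t\ell b_3+1=(2+o(\ell))b_2,\qquad|F_2|\le\binom{t+4}2D=o(\ell)b_2.$$
For $\ell=2$ we have $|F_1^-|=|K_2|=s_2+2t+1$. So $|K_\ell|\ge\max\{|F_1^-|,|F_2|\}$ for every $\ell\ge2$. Finally, for $\ell=3$ we have $|L_3|-|K_3|=(t-1)(N-5)>0$. \qed

\section{Concluding remarks}

We have not computed $n_0$, and the value that the proof gives is very large. We do not know whether Theorem~\ref{main} holds for the finitely many remaining triples. The constant is not needed when \eqref{big} holds, and in particular when $r$ is at least a suitable absolute constant times $t\log(t+1)$. In that case Theorems~\ref{ku} and~\ref{above} give the conclusion for every $n>(t+1)(r-t+1)$, with the threshold $|K_{\ell-1}|$ of Kostochka and Mubayi. We have not characterized the families whose size equals the threshold.

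Claim~\ref{c2} also sharpens a stability theorem of Ellis, Keller and Lifshitz~\cite{EKL}. Let $t\ge2$, $w=2^t-1$ and $1\le d\le\ell+1$, and assume \eqref{range}. Then every $t$-intersecting $H$ with $|H|>\max\{|F_1|,\,s_d+wb_d\}$ has $\gamma_X\le wb_d$ for some $X$. In~\cite{EKL} this is proved for $r\le(\frac1{t+1}-\eta)n$, with $(1-\delta_0(\eta,t))|F_0|$ in place of $|F_1|$. To deduce it, take $X$ with $|\A_X|\ge s_v$. For $v\le u<d$ we have $s_{u+1}-s_u\ge t^{u-2}(b_u-b_{u+1})\ge w(b_u-b_{u+1})$, so $s_u+wb_u$ is nondecreasing in this range. Lemma~\ref{kk}(iii) now gives $|\A_X|\ge s_d$, and Lemma~\ref{kk}(i) and \eqref{gam} finish the proof. The families $L_d$ suggest that $w$ can be replaced by $t$, but our argument does not give this.

\end{document}
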